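\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\def\C{\mathbb{C}}
\def\G{\mathbb{G}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\K{\mathcal{K}}
\def\T{\mathcal{T}}
\def\W{\mathcal{W}}
\def\M{\overline{M}}
\def\dd{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Rational Curves through Three Points]{Rational Simple Connectedness Does Not Imply Strong Rational Simple Connectedness}
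\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a very general complex hypersurface of degree $d\ge 3$ in $\P^{d^2-1}$. By a theorem of de Jong and Starr, the spaces of rational curves through two general points of $X$ are rationally connected. We prove that the spaces of rational curves through three general points are not uniruled, in every degree at least four. Thus a rationally simply connected Fano manifold of Picard number one need not be strongly rationally simply connected. It also follows that the inequality $d^2\le n$ for strong rational simple connectedness of hypersurfaces in $\P^n$ cannot be weakened to $d^2\le n+1$.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$. If two general points of a smooth projective variety lie on a rational curve, then any finite set of points does, by a theorem of Koll\'ar, Miyaoka and Mori \cite[IV.3.9]{Kollar}. So the definition of rational connectedness does not depend on the number of points. This paper is about the corresponding statement for rational simple connectedness.

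Let $X$ be a smooth projective variety of Picard number one, and let
$$\ev_m:\M_{0,m}(X,e)\rightarrow X^m$$
be the evaluation morphism on the Kontsevich space of $m$-pointed stable rational curves of degree $e$. One calls $X$ \emph{rationally simply $m$-connected} if, for all large $e$, some irreducible component whose general member has smooth domain dominates $X^m$ with rationally connected general fiber. It is \emph{rationally simply connected} if this holds for $m=2$, and \emph{strongly rationally simply connected} if this holds for every $m\ge 2$. These notions are due to de Jong and Starr \cite{dJS}; see also \cite{FGP} and \cite[Def. 1.1]{JZhu}. Some authors prescribe the component. This will not matter, because our Kontsevich spaces are irreducible.

Applications often need more than two points. Hassett's criterion for weak approximation uses all $m$ \cite{Hassett}, and the criterion of Buch, Chaput, Mihalcea and Perrin for finiteness of quantum $K$-theory uses $m=3$ \cite{BCMP}. The usual passage from two points to many points requires a further input, a very twisting surface. It is natural to ask whether an extra input is really needed.

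\begin{question}\label{question}
Is every rationally simply connected variety strongly rationally simply connected?
\end{question}

The strong property is known for projective spaces and quadrics \cite{dJS}, \cite{FGP}, and more generally for smooth projective horospherical varieties of Picard number one \cite{JZhu}. For hypersurfaces there are the following two theorems.

\begin{theorem}[de Jong-Starr {\cite[Thm. 1.1]{dJS}}, see also \cite{Pirutka}]\label{twopoints}
A smooth hypersurface of degree $d$ and dimension at least three in $\P^n$ is rationally simply connected if $d^2\le n+1$.
\end{theorem}

\begin{theorem}[DeLand \cite{DeLand}, extending \cite{dJS}]\label{manypoints}
A smooth hypersurface of degree $d$ in $\P^n$ is strongly rationally simply connected if $d^2\le n$.
\end{theorem}

They leave open the case $d^2=n+1$. We prove that in this case the property is lost as soon as a third point is added.

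\begin{theorem}\label{intromain}
Let $d\ge 3$ and let $X\subset\P^{d^2-1}$ be a very general hypersurface of degree $d$. For every $e\ge 4$, the morphism
$$\ev_3:\M_{0,3}(X,e)\rightarrow X^3$$
is surjective, and no irreducible component of its geometric generic fiber is uniruled.
\end{theorem}

Here it suffices that the coefficients of $X$ be algebraically independent over $\Q$. The theorem answers Question \ref{question} in the negative. The smallest example it gives is a cubic sevenfold.

\begin{cor}\label{introcor}
The hypersurface $X$ of Theorem \ref{intromain} is rationally simply connected, but it is not rationally simply $m$-connected for any $m\ge 3$. In particular, Theorem \ref{manypoints} fails for $n=d^2-1$, for every $d\ge 3$.
\end{cor}

The value $n=d^2-1$ is also the one at which the Tsen-Lang theorem over function fields of surfaces stops holding. So curves through three points detect this threshold, while curves through two points do not.

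\begin{remark}
The virtual canonical class of the Kontsevich space was computed in \cite{dJSdiv}, and spaces of pointed curves of minimal degree are studied in \cite{dJS} and \cite{Pan}. To deduce non-uniruledness from a canonical class one has to control the singularities of the moduli space. Starr \cite{Starr} did this when $e$ is small compared with $n$. Non-uniruledness of unpointed spaces in unbounded degree was proved for cubic fourfolds \cite{dJScubic} and for hypersurfaces whose degree is comparable with $n$ \cite{BS}, \cite{Beheshti}. Those results concern the range $d^2>n+1$. In our situation the unpointed spaces are rationally connected by Theorem \ref{twopoints}, so the obstruction has to come from the marked points.
\end{remark}

\subsection{Sketch of the proof of Theorem \ref{intromain}}

As in Koll\'ar's work on nonrational hypersurfaces \cite{KollarNR}, we specialize to a variety carrying a differential form and then apply Matsusaka's theorem. We never need to describe the singularities of a compactified moduli space.

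\begin{flushleft}
\textbf{Step 1} Specialize $X$ to the hypersurface $X_0$ defined by a sum of $d$ products of $d$ distinct variables. We find a component $M$ of the space of maps $\P^1\rightarrow X_0$ which dominates $X_0^3$. \vspace{2mm}

\textbf{Step 2} Define a rational top form $\omega$ on $M$. A map to $X_0$ gives $d$ polynomials with sum zero, and the roots of any $d-1$ of them are part of a coordinate system. This gives $d$ formulas for $\omega$. \vspace{2mm}

\textbf{Step 3} Each formula bounds the order of $\omega$ along a divisor. The average of the $d$ bounds shows that $\omega$ has no pole along any divisor dominating $X_0^3$. \vspace{2mm}

\textbf{Step 4} Hence the general fiber of $M\rightarrow X_0^3$ is not uniruled, and we deform back to $X$.
\end{flushleft}

Step 1 is carried out in Section 2. Section 3 recalls the weights of differential forms, and Section 4 contains Step 2. The main estimate, Step 3, is Theorem \ref{nopoles} in Section 5. Section 6 contains Step 4 and the proof of Corollary \ref{introcor}.

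\section{Rational Curves on a Sum of Products}

\begin{notation}\label{setup}
Fix integers $d\ge 3$ and $e\ge 4$, and three distinct points $t_1,t_2,t_3\in\P^1$. Let $x_{ij}$, for $1\le i,j\le d$, be homogeneous coordinates on $\P^{d^2-1}$. Let $X_0$ be the integral hypersurface defined by
$$\Phi_0=\sum_{i=1}^d x_{i1}x_{i2}\cdots x_{id}.$$
Put $r=d^2-d$. This is an even integer and $r\ge 6$.

Let $S_n=H^0(\P^1,\O(n))$. After choosing an affine coordinate $s$, we view it as the space of polynomials in $s$ of degree at most $n$. For $u=(u_{ij})\in S_e^{\oplus d^2}$, put
$$F_i=u_{i1}\cdots u_{id}\in S_{de},\qquad\text{so that}\qquad \Phi_0(u)=F_1+\dots+F_d.$$
\end{notation}

\begin{lemma}\label{goodcurve}
There exists $u\in S_e^{\oplus d^2}$ with the following properties:
\begin{enumerate}
\item $\Phi_0(u)=0$;
\item the binary form $F_1\cdots F_d$ has only simple zeros and does not vanish at $t_1,t_2,t_3$;
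\item the linear map
$$\mu_u:S_{e-3}^{\oplus d^2}\rightarrow S_{de-3},\qquad (h_{ij})\mapsto\sum_{i,j}h_{ij}\prod_{j'\neq j}u_{ij'},$$
is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O\subset S_e^{\oplus 2d}$ be the open set of all $(u_{1j},u_{2j})_j$ for which the terms with $i=1,2$ already make $\mu_u$ surjective. We first check that $O$ is nonempty. Choose distinct $\lambda_1,\dots,\lambda_d\in\C$ and put
$$u_{1j}=s^{e-2}-\lambda_j,\qquad u_{2j}=s^2(s^{e-2}-\lambda_j).$$
By Lagrange interpolation, the products $\prod_{j'\neq j}u_{1j'}$ span the same space as $1,s^{e-2},\dots,s^{(d-1)(e-2)}$. So the terms with $i=1$ give all monomials $s^a$ with $0\le a\le d(e-2)-1$. The terms with $i=2$ give all monomials with $2d-2\le a\le de-3$. Since $e\ge 4$, these two ranges cover all exponents from $0$ to $de-3$.

The multiplication map $S_e^{\oplus d}\rightarrow S_{de}$ is surjective. Thus the image of $O$ in the space of pairs $(F_1,F_2)$ contains a dense open set. Let $\Lambda$ be the vector space of tuples $(F_1,\dots,F_d)$ with sum zero. Since $d\ge 3$, it surjects onto every pair of factors. Therefore a general point of $\Lambda$ satisfies (2) and has $(F_1,F_2)$ in the image of $O$. Factor $F_1$ and $F_2$ according to a point of $O$, and factor the other $F_i$ arbitrarily.
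\end{proof}

\begin{lemma}\label{unobstructed}
A tuple $u$ as in Lemma \ref{goodcurve} defines a morphism $f:\P^1\rightarrow X_0$ of degree $e$ with image in the smooth locus, and
$$H^1(\P^1,f^*T_{X_0}(-3))=0.$$
Moreover, the map $\Phi_0:S_e^{\oplus d^2}\rightarrow S_{de}$ is smooth at $u$.
\end{lemma}

\begin{proof}
By (2), the forms $u_{ij}$ have no common zero, and neither do the partial derivatives $F_1/u_{1j}$. This gives $f$ and an exact sequence
$$0\rightarrow\K\rightarrow\O(e)^{\oplus d^2}\rightarrow\O(de)\rightarrow 0.$$
The bundle $f^*T_{X_0}$ is a quotient of $\K$ by the Euler sequence. The group $H^1(\K(-3))$ is the cokernel of $\mu_u$, so it vanishes. Hence $H^1(f^*T_{X_0}(-3))=0$. We also get $H^1(\K)=0$, so the differential of $\Phi_0$ at $u$ is surjective.
\end{proof}

\begin{construction}\label{component}
Let $Z$ be the unique irreducible component of $\Phi_0^{-1}(0)\subset S_e^{\oplus d^2}$ through $u$. It is a cone, and its general point has the properties in Lemma \ref{goodcurve}. Let $M$ be its projectivization. Near $[u]$, it coincides with $\Mor_e(\P^1,X_0)$. Evaluation at $t_1,t_2,t_3$ gives a rational map
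$$\ev:M\dashrightarrow X_0^3.$$
By Lemma \ref{unobstructed} and \cite[II.3.5]{Kollar}, it is smooth at $[u]$, hence dominant. We regard $\C(X_0^3)$ as a subfield of $\C(M)$.
\end{construction}

\section{Weights of Differential Forms}

Let $L$ be the function field of an $n$-dimensional variety. A \emph{divisorial valuation} of $L$ is a valuation $v=\ord_D$, where $D$ is a prime divisor on a normal model of $L$. The following normalization of the order of a form is standard, cf. \cite{MN}.

\begin{definition}
The \emph{weight} of a nonzero rational $n$-form $\eta$ along $v=\ord_D$ is
$$A_v(\eta)=\ord_D(\eta)+1.$$
Thus $\eta$ has no pole along $D$ if and only if $A_v(\eta)>0$.
\end{definition}

\begin{lemma}\label{weights}
Let $v$ be a divisorial valuation of $L$.
\begin{enumerate}
\item We have $A_v(h\eta)=v(h)+A_v(\eta)$ for $h\in L^*$.
\item Let $v'$ be a divisorial valuation of a finite extension of $L$ lying over $v$, with ramification index $\epsilon$. Then $A_{v'}(\eta)=\epsilon A_v(\eta)$.
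\item If $\eta=\dlog h_1\wedge\dots\wedge\dlog h_n$ is nonzero, then $A_v(\eta)\ge 0$. If moreover $v(h_i)=0$ for all $i$, then $A_v(\eta)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. Part (2) is the Riemann-Hurwitz formula $\ord_{v'}(\eta)=\epsilon\ord_v(\eta)+\epsilon-1$. For (3), let $\pi$ be a uniformizer. Then $\dlog h_i-v(h_i)\dlog\pi$ is regular at the generic point of $D$, and $\dlog\pi$ occurs at most once in each term of the wedge product.
\end{proof}

\section{The Residue Form}

For a polynomial $P\in S_n$ with variable coefficients, write $[\dd P]$ for the wedge product of the differentials of its $n+1$ coefficients. A change of the coordinate on $\P^1$ multiplies it by a nonzero constant. Constant factors do not affect weights.

\begin{construction}\label{form}
The map $\Phi_0$ is smooth at the generic point of $Z$. So there is a nonzero rational top form $\Omega$ on $Z$, the residue form, characterized along $Z$ by
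$$\Omega\wedge[\dd(F_1+\dots+F_d)]=\bigwedge_{i,j}[\dd u_{ij}].$$
Under scaling of $u$, it is homogeneous of degree $d^2(e+1)-d(de+1)=r$. Put
$$c_k=u_{11}(t_k),\qquad (w_1,w_2,w_3)=\Big(\frac r2-1,\ \frac r2-1,\ 2\Big).$$
Since $r\ge 6$, the integers $w_k$ satisfy
\begin{equation}\label{wk}
w_1+w_2+w_3=r,\qquad w_k<\frac r2\quad(k=1,2,3).
\end{equation}
The form
$$\widetilde\omega=c_1^{-w_1}c_2^{-w_2}c_3^{-w_3}\,\Omega$$
is invariant under scaling. The map $u\mapsto([u],c_1)$ identifies $Z$ birationally with $M\times\G_m$. Hence
$$\widetilde\omega=\omega\wedge\dlog c_1$$
for a unique nonzero rational top form $\omega$ on $M$.
\end{construction}

\begin{remark}
Condition (\ref{wk}) is the place where the third point is used. Two numbers smaller than $r/2$ cannot add up to $r$.
\end{remark}

\begin{notation}\label{roots}
Let $L$ be a finite extension of $\C(Z)$ over which all the $u_{ij}$ split. For a given affine coordinate $s$, write
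$$u_{ij}=a_{ij}\prod_{\alpha\in I_{ij}}(s-z_\alpha),$$
where the index sets $I_{ij}$ are disjoint of size $e$. Put
$$I_i=\bigcup_j I_{ij},\qquad I=\bigcup_i I_i,\qquad a_i=\prod_j a_{ij}.$$
By Lemma \ref{goodcurve}(2), the $z_\alpha$ and the $t_k$ are pairwise distinct. For $J\subset I$, let $\Delta(J)$ be the Vandermonde product of the differences $z_\alpha-z_{\alpha'}$ over unordered pairs in $J$. It is defined up to sign.
\end{notation}

\begin{lemma}\label{charts}
For every $l\in\{1,\dots,d\}$ we have
$$\Omega=\pm\prod_{i=1}^d\frac{\prod_j\Delta(I_{ij})}{a_i^{(d-1)e}\,\Delta(I_i)}\cdot\prod_{i\neq l}a_i^{de+1}\Delta(I_i)\cdot\theta_l\wedge\bigwedge_{\alpha\notin I_l}\dd z_\alpha,$$
where $\theta_l$ is the wedge product of the forms $\dlog a_{ij}$ with $(i,j)\neq(l,1)$.
\end{lemma}

\begin{proof}
If $P=a\prod_{\alpha\in J}(s-z_\alpha)$, the Jacobian of the elementary symmetric functions gives
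\begin{equation}\label{jacobian}
[\dd P]=\pm\, a^{|J|+1}\Delta(J)\,\dlog a\wedge\bigwedge_{\alpha\in J}\dd z_\alpha.
\end{equation}
We compute on the ambient space $S_e^{\oplus d^2}$, where the $a_{ij}$ and the $z_\alpha$ are \'etale coordinates near a general point of $Z$. Applying (\ref{jacobian}) to the $u_{ij}$ and to $F_i$, we get
$$\bigwedge_j[\dd u_{ij}]=\pm\frac{\prod_j\Delta(I_{ij})}{a_i^{(d-1)e}\,\Delta(I_i)}\,[\dd F_i]\wedge\bigwedge_{j\ge 2}\dlog a_{ij}.$$
Take the wedge product over $i$ and use
$$\bigwedge_i[\dd F_i]=\pm\bigwedge_{i\neq l}[\dd F_i]\wedge[\dd(F_1+\dots+F_d)].$$
The residue is obtained by dropping the last factor. Applying (\ref{jacobian}) to $F_i$ for $i\neq l$ gives the formula.
\end{proof}

\section{Clusters of Roots}

The purpose of this section is to prove the following.

\begin{theorem}\label{nopoles}
Let $v_0$ be a divisorial valuation of $\C(M)$ which is trivial on $\C(X_0^3)$. Then $A_{v_0}(\omega)>0$.
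\end{theorem}

\subsection{Reduction to a count of roots}

Write $v_0=\ord_D$. The divisor $D\times\G_m$ defines a divisorial valuation of $\C(Z)$. Along it, $c_1$ is a unit and $\widetilde\omega$ has weight $A_{v_0}(\omega)$. Choose a divisorial valuation $v$ of $L$ lying over it. By Lemma \ref{weights}(2), it suffices to prove that
\begin{equation}\label{goal}
A_v(\widetilde\omega)>0.
\end{equation}

The roots of the $u_{ij}$ are finitely many points of $\P^1(L)$. Choose the coordinate $s$, defined over $\C$, so that $\infty$ is different from their reductions at $v$ and from $t_1,t_2,t_3$. Then $v(z_\alpha)\ge 0$ for all $\alpha\in I$. Put
$$\gamma_k=v(c_k),\qquad g=\frac1{d^2}\sum_{i,j}v(a_{ij}).$$
We have $\gamma_1=0$. The ratios $u_{ij}(t_k)/u_{11}(t_k)$ are nonzero elements of $\C(X_0^3)$. So the hypothesis on $v_0$ gives
\begin{equation}\label{horizontal}
v(u_{ij}(t_k))=\gamma_k\qquad\text{for all }i,j,k.
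\end{equation}

\begin{definition}
For an integer $\nu\ge 1$, the condition $v(x-y)\ge\nu$ is an equivalence relation on the finite set $\{z_\alpha\}_{\alpha\in I}\cup\{t_1,t_2,t_3\}$. A \emph{cluster} $C$ is an equivalence class with at least two elements, together with its level $\nu$. Thus the same subset may occur as a cluster at several levels. There are finitely many clusters, and each contains at most one $t_k$. A cluster is \emph{marked} if it contains some $t_k$, and \emph{unmarked} otherwise.

Let $b_{ij}(C)$ be the number of roots of $u_{ij}$ in $C$, and put
$$n_i(C)=\sum_j b_{ij}(C),\qquad n(C)=\sum_i n_i(C).$$
\end{definition}

For two distinct elements $x,y$ of our finite set, $v(x-y)$ is the number of clusters containing both. Hence
\begin{equation}\label{vandermonde}
v(\Delta(I_{ij}))=\sum_C\binom{b_{ij}(C)}2,\qquad v(\Delta(I_i))=\sum_C\binom{n_i(C)}2.
\end{equation}
For the same reason, (\ref{horizontal}) becomes
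\begin{equation}\label{marked1}
\gamma_k=v(a_{ij})+\sum_{C\ni t_k}b_{ij}(C).
\end{equation}
Summing over $i$ and $j$ gives
\begin{equation}\label{marked2}
d^2(\gamma_k-g)=\sum_{C\ni t_k}n(C).
\end{equation}

\subsection{Averaging}

For a cluster $C$, define
$$\varphi_i(C)=\frac12\Big(\sum_j b_{ij}(C)^2-\frac{n_i(C)^2}{d}\Big)+\frac{d-1}{2d}\,n_i(C).$$
Let $\varepsilon_l(C)=1$ if $C$ is unmarked and contains some $z_\alpha$ with $\alpha\notin I_l$. Let $\varepsilon_l(C)=0$ otherwise. Finally put
$$\sigma(C)=\sum_{i=1}^d\varphi_i(C)-\frac1d\sum_{l=1}^d\varepsilon_l(C).$$

\begin{prop}\label{average}
We have
$$A_v(\Omega)\ge rg+\sum_C\sigma(C).$$
If there are no clusters, the inequality is strict.
\end{prop}

\begin{proof}
Fix $l$. Make a list which starts with $t_1,t_2,t_3$ and continues with the $z_\alpha$, $\alpha\notin I_l$, in any order. For each such $\alpha$, choose an earlier element $z_\alpha^-$ of the list for which $v(z_\alpha-z_\alpha^-)$ is maximal. Put $y_\alpha=z_\alpha-z_\alpha^-$. The $t_k$ are constants and the substitution is unitriangular, so
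$$\theta_l\wedge\bigwedge_{\alpha\notin I_l}\dd z_\alpha=\Big(\prod_{\alpha\notin I_l}y_\alpha\Big)\eta_l,\qquad\text{where}\quad\eta_l=\theta_l\wedge\bigwedge_{\alpha\notin I_l}\dlog y_\alpha.$$

The integer $v(y_\alpha)$ is the number of clusters which contain $z_\alpha$ and an earlier element of the list. In a marked cluster, every listed root has such an earlier element. In an unmarked cluster, every listed root except the first has one. Therefore
$$\sum_{\alpha\notin I_l}v(y_\alpha)=\sum_C\Big(\sum_{i\neq l}n_i(C)-\varepsilon_l(C)\Big).$$
Together with Lemma \ref{charts} and (\ref{vandermonde}), this gives
\begin{align*}
A_v(\Omega)={}&A_v(\eta_l)-(d-1)e\sum_i v(a_i)+(de+1)\sum_{i\neq l}v(a_i)\\
&+\sum_C\bigg(\sum_{i,j}\binom{b_{ij}(C)}2-\binom{n_l(C)}2+\sum_{i\neq l}n_i(C)-\varepsilon_l(C)\bigg).
\end{align*}

Now average over $l$. The coefficient of $\sum_i v(a_i)=d^2g$ becomes
$$-(d-1)e+\frac{(d-1)(de+1)}d=\frac{d-1}d,$$
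so these terms contribute $rg$. For each cluster we have
$$\sum_j\binom{b_{ij}}2-\frac1d\binom{n_i}2+\frac{d-1}d\,n_i=\varphi_i.$$
Hence
$$A_v(\Omega)=\frac1d\sum_l A_v(\eta_l)+rg+\sum_C\sigma(C).$$
The first term is nonnegative by Lemma \ref{weights}(3).

If there are no clusters, then every $y_\alpha$ is a unit, and $v(a_{ij})=\gamma_1=0$ by (\ref{marked1}). In this case Lemma \ref{weights}(3) gives $A_v(\eta_l)>0$.
\end{proof}

\begin{lemma}\label{local}
Let $C$ be a cluster.
\begin{enumerate}
\item If $C$ is marked, then $\sigma(C)\ge\frac{d-1}{2d}\,n(C)$.
\item If $C$ is unmarked, then $\sigma(C)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, $\sum_j b_{ij}^2\ge n_i^2/d$. So
\begin{equation}\label{cs}
\varphi_i\ge\frac{d-1}{2d}\,n_i.
\end{equation}
For a marked cluster all the $\varepsilon_l$ vanish, which proves (1).

For (2) we use $d\ge 3$. If $n_i=1$, then $\varphi_i=(d-1)/d$. If $n_i=2$, then $\sum_j b_{ij}^2\ge 2$, so $\varphi_i\ge 2-3/d\ge 1$. If $n_i\ge 3$, then $\varphi_i\ge 1$ by (\ref{cs}).

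Suppose that exactly one $n_i$ is nonzero. Then $n_i\ge 2$ and $\varepsilon_i=0$, so
$$\sigma(C)\ge 1-\frac{d-1}d>0.$$
If at least two of the $n_i$ are nonzero, then
$$\sigma(C)\ge\frac{2(d-1)}d-1>0.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{nopoles}]
By Lemma \ref{local}(1) and (\ref{marked2}),
$$\sum_{C\ni t_k}\sigma(C)\ge\frac{d-1}{2d}\,d^2(\gamma_k-g)=\frac r2(\gamma_k-g).$$
We have $A_v(\widetilde\omega)=A_v(\Omega)-\sum_k w_k\gamma_k$, and $rg=\sum_k w_kg$ by (\ref{wk}). So Proposition \ref{average} gives
$$A_v(\widetilde\omega)\ge\sum_{k=1}^3\Big(\frac r2-w_k\Big)(\gamma_k-g)+\sum_{C\text{ unmarked}}\sigma(C).$$
Every term on the right is nonnegative, by (\ref{wk}), (\ref{marked2}) and Lemma \ref{local}(2). A marked cluster makes the first sum positive. An unmarked cluster makes the second sum positive. If there are no clusters, the inequality itself is strict. This proves (\ref{goal}).
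\end{proof}

\begin{cor}\label{special}
No irreducible component of a general fiber of $\ev:M\dashrightarrow X_0^3$ is uniruled.
\end{cor}

\begin{proof}
Let $M'$ be a smooth projective model of $M$ on which $\ev$ is a morphism. By Theorem \ref{nopoles}, no polar divisor of $\omega$ on $M'$ dominates $X_0^3$. So a general fiber $G$ is smooth, is disjoint from the poles of $\omega$, and has no component contained in the zeros of $\omega$. Its canonical bundle is the restriction of that of $M'$. Thus every component of $G$ has a nonzero regular top form, and is therefore not uniruled.
\end{proof}

\section{Proof of the Main Theorem}

We need the irreducibility of the Kontsevich spaces.

\begin{theorem}[Harris-Roth-Starr \cite{HRS}]\label{irreducible}
Let $X\subset\P^n$, $n>2$, be a general hypersurface of degree $d<(n+1)/2$. For every $e\ge 1$, the space $\M_{0,0}(X,e)$ is irreducible of the expected dimension, and its general point has smooth domain.
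\end{theorem}

This applies when $n+1=d^2$ and $d\ge 3$. The universal curve is flat, so $\M_{0,m}(X,e)$ is then irreducible for every $m$. In particular, $\Mor_e(\P^1,X)$ with the markings $t_1,t_2,t_3$ is a dense open subset of $\M_{0,3}(X,e)$.

We also use Matsusaka's theorem in the following form.

\begin{lemma}\label{matsusaka}
Let $W\rightarrow T$ be a smooth quasi-projective morphism between smooth irreducible varieties. Assume that some closed fiber has a component which is not uniruled. Then no component of the geometric generic fiber is uniruled.
\end{lemma}

\begin{proof}
Let the given fiber lie over $\tau$. Choose a discrete valuation ring $R$ with fraction field $\C(T)$ which dominates $\O_{T,\tau}$. Let $\overline W_R$ be the closure of $W_R$ in a projective space over $R$. It is flat over $R$, and it contains $W_R$ as an open subscheme.

The components of the geometric generic fiber are Galois conjugate. So if one of them is uniruled, all of them are. Then every component of the geometric special fiber of $\overline W_R$ is uniruled, by specialization of rational curves \cite[IV.1.6--1.8]{Kollar}. One of these components is birational to a base change of the given component of $W_\tau$. This is a contradiction.
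\end{proof}

\begin{proof}[Proof of Theorem \ref{intromain}]
Let $\T$ parametrize tuples $(\Phi,p_1,p_2,p_3)$, where $\Phi$ is a nonzero form of degree $d$ in $d^2$ variables and the $p_k$ are smooth points of the hypersurface $X_\Phi$. It is smooth over the space of forms, with irreducible generic fiber. So it is smooth and irreducible.

Let $\W$ parametrize pairs $(\Phi,f)$, where $f:\P^1\rightarrow X_\Phi$ is a morphism of degree $e$ into the smooth locus with $H^1(f^*T_{X_\Phi}(-3))=0$. Evaluation at $t_1,t_2,t_3$ defines a morphism $\W\rightarrow\T$. It is smooth by \cite[II.1.7]{Kollar}, of relative dimension
\begin{equation}\label{dimension}
\chi(f^*T_{X_\Phi}(-3))=re-2(d^2-2)>0.
\end{equation}

By Lemma \ref{unobstructed} and Construction \ref{component}, a dense open subset of $M$ is open in the fiber of $\W$ over $\Phi_0$. Let $W$ be the connected component of $\W$ containing it. By Corollary \ref{special}, the fiber of $W\rightarrow\T$ over $(\Phi_0,p_1,p_2,p_3)$ has a non-uniruled component for general $p_k\in X_0$. By Lemma \ref{matsusaka}, no component of the geometric generic fiber of $W\rightarrow\T$ is uniruled.

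The varieties $W$ and $\T$ are defined over $\overline\Q$. Let $\Phi$ have algebraically independent coefficients, and put $X=X_\Phi$. The generic point of $X^3$ maps to the generic point of $\T_{\overline\Q}$. Therefore $W_\Phi\rightarrow X^3$ is dominant, and its geometric generic fiber has no uniruled component. By Theorem \ref{irreducible}, $W_\Phi$ is a dense open subset of $\M_{0,3}(X,e)$. Hence $\ev_3$ is surjective, and the geometric generic fiber of $W_\Phi\rightarrow X^3$ is dense in that of $\ev_3$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{introcor}]
The hypersurface $X$ is rationally simply connected by Theorem \ref{twopoints}. Let $m\ge 3$ and $e\ge 4$. The space $\M_{0,m}(X,e)$ is irreducible. Suppose that $\ev_m$ is dominant with rationally connected general fiber.

Since $X$ is Fano, $X^{m-3}$ is rationally connected. By \cite[Cor. 1.3]{GHS}, a variety fibered over a rationally connected base with rationally connected general fiber is rationally connected. So the composition
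$$\M_{0,m}(X,e)\rightarrow X^m\rightarrow X^3$$
has rationally connected geometric generic fiber. This composition factors through the surjective forgetful morphism to $\M_{0,3}(X,e)$. Thus the geometric generic fiber of $\ev_3$ is rationally connected. It has positive dimension by (\ref{dimension}), so it is uniruled. This contradicts Theorem \ref{intromain}.
\end{proof}

\end{document}
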